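\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand\PSL{{\mathsf{PSL}}}
\newcommand\Z{{\mathbb Z}}
\newcommand\pair[1]{{\ll}#1{\gg}}

\begin{document}
\title{Non-Uniformly Exponential Growth and the Harmonic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  This note gives a short, self-contained proof that Bartholdi's group
  $W$ grows exponentially, although its growth rates come arbitrarily
  close to $1$.

  Any $k$ involutions that generate $W$ may be traded for at most $k+d$
  others, with $d$ a constant, so as to multiply the logarithm of the
  growth rate by at most $k/(k+1)$. The result follows because the
  harmonic series diverges.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The aim of this note is to derive the existence of groups of
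non-uniformly exponential growth from one remark: a word of length $k+1$
in $k$ commuting involutions can be shortened.

The first such groups are due to John Wilson~\cite{wilson}. We treat the
group $W$ of Laurent Bartholdi~\cite{bartholdi}, and follow these two
authors in using a wreath product decomposition to improve a generating
set again and again. They keep the number of generators fixed. For $W$,
this requires special generating triples, commutator calculations to show
that they generate, a classification of the words that avoid certain
subwords, and an entropy estimate for the words that seldom contain them.
All four steps disappear if the number of generators is allowed to
increase linearly. That observation is, to my knowledge, new.

The other short route, by Bartholdi and Anna Erschler~\cite{be:order},
places generators in distant coordinates of a wreath product with
Grigorchuk's group. It depends on the subexponential growth of that
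group~\cite{grigorchuk} and on estimates for its inverted
orbits~\cite{be:perm}, as does the recent proof by Roman Sauer and Eduard
Schesler~\cite{sauer-schesler} for Thompson's group $V$. We also give each
generator its own coordinate, but the coordinates need only be distinct,
and no group of intermediate growth is involved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Group and its Growth Rates}\label{sec:main}
Groups act on the right, and an \emph{involution} is any element whose
square is $1$. If $Q$ acts on a finite set $X$, we write
$G\wr_XQ=G^X\rtimes Q$. An element $g$ of this group consists of
\emph{coordinates} $g_x\in G$ followed by some $q\in Q$, and the
coordinates of a product are $(gh)_x=g_xh_{xq}$.

Let $A=\PSL(3,2)$ act on the Fano plane $P=\{1,\dots,7\}$. All we need to
know is that $A$ is simple of order $168$, and is $2$-transitive on $P$.
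For $a\in A$ and permutations $g_1,\dots,g_7$ of the set $P^*$ of finite
words, let $\pair{g_1,\dots,g_7}a$ be the permutation of $P^*$ that fixes
the empty word and maps
\[pw\mapsto(pa)(wg_p)\qquad(p\in P,\ w\in P^*).\]
Identify $a$ with $\pair{1,\dots,1}a$, and define recursively
\[\overline a=\pair{\overline a,a,1,1,1,1,1}.\]
Thus $\overline a$ maps $1^m2pw$ to $1^m2(pa)w$ for all $m\ge0$, and fixes
the words not of this form. The $\overline a$ form a copy $\overline A$ of
$A$, and Bartholdi's group is $W=\langle A,\overline A\rangle$.

For a group $G$ with finite symmetric generating set $S$, denote word
length by $|g|_S$, the ball of radius $n$ by $B_{G,S}(n)$, and the
\emph{growth rate} by
\[\lambda(G,S)=\lim_{n\to\infty}\sqrt[n]{\#B_{G,S}(n)}.\]
The growth of $G$ is \emph{exponential} if $\lambda(G,S)>1$, a condition
that does not depend on $S$, and \emph{uniformly exponential} if
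$\inf_S\lambda(G,S)>1$. Whether these notions differ was a question of
Mikhael Gromov~\cite[Remarque~5.12]{gromov}. We reprove the main theorem
of~\cite{bartholdi}:

\begin{thm}\label{thm:main}
  The group $W$ has exponential growth, and $\inf_S\lambda(W,S)=1$, the
  infimum being over its finite generating sets.
\end{thm}

Three propositions suffice; they are proved in Section~\ref{sec:proofs}.
The first two come from~\cite{bartholdi}, and the third replaces the rest
of the argument given there.

\begin{prop}\label{prop:decomp}
  $W=W\wr_PA$.
\end{prop}

\begin{prop}\label{prop:exp}
  $\lambda(W,A\cup\overline A)\ge2$.
\end{prop}

\begin{prop}\label{prop:spread}
  Let $G$ be generated by a set $S=\{s_1,\dots,s_k\}$ of involutions. Let
  $Q$ be a finite group, generated by a set $R$ of involutions and acting
  transitively on a set $X$, and let $x_1,\dots,x_k\in X$ be distinct.
  Let $t_i\in G^X$ have coordinate $s_i$ at $x_i$ and $1$ elsewhere. Then
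  $T=\{t_1,\dots,t_k\}\cup R$ is a set of involutions that generates
  $H=G\wr_XQ$, and
  \[\lambda(H,T)\le\lambda(G,S)^{k/(k+1)}.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first assertion follows from Proposition~\ref{prop:exp}.

  Being simple of even order, $A$ is generated by its involutions. Hence
  $W$ is generated by a finite set $S_1$ of involutions; put $d=\#S_1$.
  Proposition~\ref{prop:decomp}, applied $m$ times, gives
  \[W=W\wr_{P^m}Q_m,\]
  where the $m$-fold wreath product $Q_m=A\wr\dots\wr A$ is finite and
  transitive on $P^m$. As a quotient of $W$, the group $Q_m$ is generated
  by at most $d$ involutions, \emph{however large $m$ is}.

  Suppose that $W$ is generated by a set $S_n$ of $k\le dn$ involutions.
  Choose $m$ with $7^m\ge k$, and apply Proposition~\ref{prop:spread} with
  $G=W$, $Q=Q_m$ and $\#R\le d$. It yields a set $S_{n+1}$ of at most
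  $d(n+1)$ involutions that generates $W$ and satisfies
  \[\log\lambda(W,S_{n+1})\le\frac k{k+1}\log\lambda(W,S_n)
    \le\Big(1-\frac1{dn+1}\Big)\log\lambda(W,S_n).\]
  Since $\sum_n1/(dn+1)$ diverges, $\prod_n\big(1-1/(dn+1)\big)=0$, and
  therefore $\lambda(W,S_n)\to1$.
\end{proof}

(The sets $S_n$ are not of bounded size, unlike the triples
in~\cite{bartholdi}. In particular, we do not recover the second theorem of
that paper, which obtains a group of intermediate growth as their limit.)

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Groups of Non-Uniformly Exponential Growth}
The proof just given shows, word for word, that $\inf_S\lambda(G,S)=1$
\emph{whenever $G$ is generated by finitely many involutions and
$G\cong G\wr_PA$}. Here is a by-product, which is not used elsewhere in
this note.

\begin{thm}[Bartholdi and Erschler~\cite{be:order}]
  Each countable group $C$ is a subgroup of a finitely generated group
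  whose growth is exponential, but not uniformly so.
\end{thm}
\begin{proof}
  Every countable group embeds in a $2$-generated group~\cite{hnn}, which
  we may view as a group of permutations. Every permutation is a product
  of two involutions: on a cycle $\Z$ or $\Z/n$, take $i\mapsto-i$ and
  $i\mapsto1-i$. So $C$ lies in a group $K$ generated by four involutions.

  Let $\Omega$ be the set of infinite sequences over $P$ with almost all
  letters equal to $1$. The generators of $W$ change at most one letter of
  a sequence, so $W$ acts on $\Omega$. The action is transitive, because
  $Q_m\le W$ permutes the prefixes of length $m$ transitively and leaves
  the later letters alone. Let $K^{(\Omega)}$ be the group of finitely
  supported maps $\Omega\to K$, and put $G=K^{(\Omega)}\rtimes W$. Then
  $G$ is generated by $W$ and one copy of $K$, hence by finitely many
  involutions, and it grows exponentially because $W$ does. Finally,
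  splitting off the first letter identifies $\Omega$ with
  $P\times\Omega$, so
  \[G\cong(K^{(\Omega)})^P\rtimes(W^P\rtimes A)=G\wr_PA.\qedhere\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
The first two arguments are those of~\cite{bartholdi}, the second in a
shortened form. The count that ends the third is the usual one for
contracting decompositions, and goes back to Grigorchuk~\cite{grigorchuk}.

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
  The generators of $W$ belong to $W\wr_PA$, and $A\le W$, so it remains
  to see that $W^P\le W$. For $b,c\in A$, the conjugate
  $\overline b^{\,c}=c^{-1}\overline bc$ has coordinate $\overline b$ at
  $1c$, coordinate $b$ at $2c$, and trivial coordinates elsewhere. Choose
  $c,e\in A$ that send the ordered pair $(1,2)$ to $(1,3)$ and to $(3,2)$
  respectively. Then, for all $a,b\in A$,
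  \[[\overline a,\overline b^{\,c}]=\pair{[\overline a,\overline b],1,1,\dots,1},
    \qquad
    [\overline a,\overline b^{\,e}]=\pair{1,[a,b],1,\dots,1}.\]
  Commutators generate $A$, so $W$ contains the copy of $\overline A$ in
  the first coordinate and the copy of $A$ in the second. Conjugation by
  $A$ carries both to any given coordinate, where they generate $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
  Let $U$ be the set of elements of $A$ that exchange the points $1$ and
  $2$; by $2$-transitivity, $\#U=168/42=4$. We claim that, if $n\ge2$ is a
  given power of $2$, then the value in $W$ of a product
  \[g=\overline u_1u_2\,\overline u_3u_4\cdots\overline u_{n-1}u_n
    \qquad(u_i\in U)\]
  determines $u_1$. If $n=2$, then $u_1$ is the coordinate $g_2$. If
  $n\ge4$, cut the product into blocks of four letters. The block
  $\overline u_1u_2\overline u_3u_4$ fixes the point $1$, and its
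  coordinate there is $\overline u_1u_3$; likewise for the other blocks.
  Hence
  \[g_1=\overline u_1u_3\,\overline u_5u_7\cdots\overline u_{n-3}u_{n-1}.\]
  This is a product of the same kind with $n/2$ letters, so it determines
  $u_1$ by induction.

  Now fix $v\in U$, and consider the $4^m$ products of $m$ factors taken
  from $\{\overline uv:u\in U\}$. If two of them had the same value, we
  could cancel their common initial factors, and then append equal factors
  to both until the number of letters is a power of $2$. This would
  contradict the claim. Therefore $\#B_{W,A\cup\overline A}(2m)\ge4^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
  Conjugating $t_i$ by $Q=\langle R\rangle$ puts $s_i$ in any coordinate
  we like, so $T$ generates $H$.

  Take $h\in B_{H,T}((k+1)n)$, and a shortest word over $T$ representing
  it. The $t_i$ are commuting involutions, so this word does not have
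  $k+1$ consecutive letters in $\{t_1,\dots,t_k\}$: two of them would be
  equal, and would cancel. Cutting the word into at most $n$ blocks of
  length at most $k+1$, we see that it has at most $kn$ such letters in
  all. Each of them contributes one letter of $S$ to one coordinate of
  $h$, and the letters from $R$ contribute none. Thus
  \begin{equation}\tag{$*$}\label{eq:contract}
    \sum_{x\in X}|h_x|_S\le kn.
  \end{equation}

  Let $\mu>\lambda(G,S)$, and choose $M$ with $\#B_{G,S}(r)\le M\mu^r$ for
  all $r\ge0$. By~\eqref{eq:contract} there are at most $(kn+1)^{\#X}$
  possibilities for the lengths $(|h_x|_S)_{x\in X}$, and for each of these
  at most $M^{\#X}\mu^{kn}$ possibilities for $(h_x)_{x\in X}$. Hence
  \[\#B_{H,T}((k+1)n)\le\#Q\cdot\big(M(kn+1)\big)^{\#X}\mu^{kn}.\]
  Taking roots of order $(k+1)n$ and letting $n\to\infty$ gives
  $\lambda(H,T)\le\mu^{k/(k+1)}$. This holds for every $\mu>\lambda(G,S)$,
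  which proves the proposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
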